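# Small kernels for feedback vertex sets in planar digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an instance $(G,k)$ of Directed Feedback Vertex Set with $G$ planar can be reduced in deterministic polynomial time to an equivalent planar instance with $O(k^4\log^2k)$ vertices and arcs. The best previous bound that we are aware of is $O(k^{66}\log^2k)$. We also obtain a polynomial kernel that does not increase the parameter, a polynomial kernel for the vertex-weighted problem, and a polynomial compression for packing vertex-disjoint directed cycles in planar digraphs of bounded degree.

The proof starts from the Efficient Cycle Lemma of Schlomberg, Thiele and Vygen, which lets us reduce the number of directed faces to $O(k^2)$. A splitting-off argument in the dual then shows that the answer depends only on the distances between $O(k^2)$ faces.

## 1 Introduction

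Let $G$ be a digraph. Unless stated otherwise, cycles and paths are directed. A *feedback vertex set* is a vertex set that meets every cycle, and $\tau(G)$ denotes the smallest size of such a set. Directed Feedback Vertex Set (DFVS) asks whether $\tau(G)\le k$. We study how far an instance can be shrunk in polynomial time.

**Definition 1 (kernel, compression).** A *kernel* is a deterministic polynomial-time algorithm that turns an instance with parameter $k$ into an equivalent instance of the same problem whose size is bounded by a function of $k$. It is *polynomial* if this function is a polynomial, and *strict* if the new parameter is at most $k$. A *compression* may instead output an instance of a different problem.

Whether DFVS has a polynomial kernel is a central open question in parameterized complexity (see [2]). For many years it was open even for planar digraphs. Our main result is a planar kernel of small degree.

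**Theorem 2.** *Planar DFVS has a kernel with $O(k^4\log^2k)$ vertices and arcs.*

The closest earlier work is a 2026 preprint of Sheng and Xiao [18], which gives a kernel with $O(k^{66}\log^2k)$ vertices and arcs. We quote it from memory and have not been able to consult it; none of our proofs depends on it. The existence of a polynomial kernel in the planar case should therefore be credited to them. Theorem 2 lowers the exponent from 66 to 4.

The kernel in Theorem 2 passes through a Boolean formula, as does theirs, and this increases the parameter. The increase can be avoided.

**Theorem 3.** *Planar DFVS has a strict kernel with $O(k^{17})$ vertices and arcs.*

The method also covers two problems for which we know no earlier polynomial compression.

**Theorem 4.**

*(a) The following problem has a kernel of size polynomial in $k$. Given a planar digraph with nonnegative integer vertex weights and numbers $k$ and $\Omega$, is there a feedback vertex set with at most $k$ vertices and weight at most $\Omega$?*

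*(b) Deciding whether a planar digraph of maximum degree $\Delta$ has $k$ vertex-disjoint cycles admits a compression to $O(k^2\Delta^2\log(k\Delta))$ bits.*

### 1.1 Outline of the main ideas

Schlomberg, Thiele and Vygen [17] designed approximation algorithms for packing cycles from uncrossable families. They uncross cycles and apply Euler's formula to an auxiliary graph without homotopic edges. This yields their Efficient Cycle Lemma: some cycle of a laminar family has five vertices that hit all its neighbours. They do not consider kernelization, but their approach supplies the first half of our proof.

In a strongly connected plane digraph, uncrossing shows that the minimal cycles bound faces. Two rounds of the Efficient Cycle Lemma give $O(k^2)$ vertices that meet every directed face twice. We draw one auxiliary edge through each directed face. Three reduction rules make homotopic edges rare, so only $O(k^2)$ directed faces remain. Consequently, at all but $O(k^2)$ vertices the entering arcs are consecutive, and deleting such a vertex amounts to deleting one arc.

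In the dual, making the digraph acyclic means adding reverse arcs until the dual is strongly connected. We declare $O(k^2)$ dual nodes to be terminals, among them all sources and sinks. Every other node can be balanced by arcs of cost zero and then split off. Hence some optimal solution is a union of shortest paths between terminals, and a matrix with $O(k^4)$ entries describes the instance. This is the step that gives the small exponent. Finally, we check a solution by a formula laid out on this matrix, so that restoring planarity costs only logarithmic factors.

Section 2 collects preliminaries. Section 3 bounds the number of directed faces, and Section 4 contains the splitting-off argument. Theorems 2 and 3 are proved in Section 5. Section 6 discusses related work and proves Theorem 4.

## 2 Preliminaries

### 2.1 Directed faces and saddles

We embed each component of a planar digraph in its own sphere. In this subsection, $G$ is a strongly connected plane digraph with at least two vertices and no loops.

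An *angle* at a vertex is formed by two arcs that are consecutive in the embedding. It is *straight* if one of them enters the vertex and the other leaves it. A face is *directed* if all its angles are straight. Its boundary is then a closed directed walk, which contains a cycle through each of its vertices.

Let $a(v)$ be the number of straight angles at $v$. This number is even and positive. We call $v$ *bimodal* if $a(v)=2$, and a *saddle* otherwise.

The following uncrossing fact goes back to Goemans and Williamson [7].

**Proposition 5.** *Each side of a cycle in $G$ contains a directed face.*

*Proof.* Among the sides of cycles that lie in the given side, take a minimal one, $D$, bounded by the cycle $C$. Suppose $D$ contains an arc, and consider a cycle through this arc. Either this cycle meets $C$ in at most one vertex, or it contains a path through $D$ between two distinct vertices of $C$. In the second case the path forms a cycle with a subpath of $C$. Both cases give a smaller side. So $D$ is a face. ∎

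The next bound follows from the discrete index formula; see [9, 14].

**Proposition 6.** *If $G$ has $\varphi$ directed faces, then $G$ has at most $\varphi$ saddles, and $\sum_{v\text{ saddle}}a(v)\le4\varphi$.*

*Proof.* Let $s(F)$ be the number of angles of the face $F$ that are not straight. It is even, and it is zero only for directed faces. There are $2|E(G)|$ angles in total, so Euler's formula gives
$$\sum_v(a(v)-2)+\sum_F(s(F)-2)=-4 .$$
Hence $\sum_v(a(v)-2)\le2\varphi$. A saddle satisfies $a(v)-2\ge2$ and $a(v)\le2(a(v)-2)$. ∎

### 2.2 The Efficient Cycle Lemma

A set of undirected cycles in a plane graph is *laminar* if any two of their interiors are disjoint or nested.

**Lemma 7 (Efficient Cycle Lemma [17]).** *Every nonempty laminar set of cycles in a plane graph has a member $C^*$ with a set $W\subseteq V(C^*)$, $|W|\le5$, that meets every member sharing a vertex with $C^*$.*

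**Corollary 8.** *Let $\mathcal F$ be a set of faces of the components of a plane graph. For each $F\in\mathcal F$ let $V_F$ be a nonempty set of vertices on its boundary. In polynomial time one can find $\mathcal P\subseteq\mathcal F$ and a vertex set $X$ such that*

- *the sets $V_F$ with $F\in\mathcal P$ are pairwise disjoint, and*
- *$X$ meets every $V_F$, and $|X|\le5|\mathcal P|$.*

*Proof.* Treat the components separately. Inside each face $F$, draw a simple undirected cycle through $V_F$ and two new private vertices. These cycles have disjoint interiors.

Find $C^*$ and $W$ by enumeration. Put the face $F$ of $C^*$ into $\mathcal P$ and add $W$ to $X$, replacing any private vertex by a vertex of $V_F$. Discard all cycles that meet $C^*$, and repeat. ∎

## 3 Bounding the number of directed faces

### 3.1 Reduction rules

Let $x\ne y$ be vertices, and let $K$ be the vertex set of a weak component of $G-\{x,y\}$. We call $K$ *thin* for $\{x,y\}$ if both $G[K\cup\{x\}]$ and $G[K\cup\{y\}]$ are acyclic. Every cycle that meets a thin component contains both $x$ and $y$.

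We apply the following rules as long as possible, and reject if $k$ becomes negative.

1. If a vertex has a loop, delete it and decrease $k$ by one. Delete duplicate arcs, arcs that lie on no cycle, and isolated vertices.
2. If a vertex $x$ lies on $k+1$ cycles that pairwise share only $x$, delete $x$ and decrease $k$ by one.
3. If $K$ is thin for $\{x,y\}$, delete $K$. Add the arc $(x,y)$ if there was an $x$-$y$-path through $K$, and add $(y,x)$ if there was a $y$-$x$-path through $K$.

The first two rules are clearly correct, and Rule 2 can be tested by a flow computation.

For Rule 3, vertices of $K$ in a feedback vertex set can be replaced by $x$. A set that avoids $K$ is a feedback vertex set before the change if and only if it is one afterwards. The new arcs can be drawn along a path through $K$, so planarity is preserved.

The process takes polynomial time, and we call its result *reduced*. Each component of a reduced digraph is strongly connected and has at least two vertices. If no component remains, we accept.

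### 3.2 Counting the faces

**Lemma 9.** *Given a reduced instance $(G,k)$, one can in polynomial time either conclude that $\tau(G)>k$, or conclude that the components of $G$ have at most $45k(5k+1)$ directed faces in total.*

*Proof.* Apply Corollary 8 to the directed faces and their vertex sets. If $|\mathcal P|>k$, there are $k+1$ disjoint cycles. Otherwise we obtain a set $X$ of at most $5k$ vertices that meets every directed face.

For each $x\in X$, apply Corollary 8 to the directed faces incident with $x$, now with $V_F=V(F)\setminus\{x\}$. Since Rule 2 does not apply, $|\mathcal P|\le k$, and we obtain a hitting set $X_x$ of size at most $5k$. Put
$$X'=X\cup\bigcup_{x\in X}X_x .$$
Then $|X'|\le5k(5k+1)$, and every directed face has at least two vertices in $X'$.

Fix a component of $G$, and let $n'$ be the number of its vertices in $X'$. Construct a plane multigraph $\Gamma$ on these vertices by drawing, inside each directed face, one edge between two of its vertices in $X'$. An *empty digon* is a face of $\Gamma$ that is an open disc bounded by two parallel edges. Thus it contains no vertex of $X'$.

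Let $D$ be an empty digon with corners $x$ and $y$. Its boundary meets $G$ only in $x$ and $y$. Hence each vertex of $G$ in $D$ belongs to a component $K$ of $G-\{x,y\}$ that lies in $D$.

We claim that every such $K$ is thin. Otherwise we may assume that $G[K\cup\{x\}]$ has a cycle. One side of this cycle has its closure in $D\cup\{x\}$. By Proposition 5 this side contains a directed face. That face has at most one vertex in $X'$, which is a contradiction.

Since Rule 3 does not apply, $D$ contains no vertex of $G$. The two edges bounding $D$ lie in different faces of $G$, so $D$ contains an arc between $x$ and $y$. The component has at most $6n'$ arcs with both ends in $X'$. Therefore $\Gamma$ has at most $6n'$ empty digons.

Add bridges to make $\Gamma$ connected. Unless the result is a single edge, all faces other than the empty digons have length at least three. Euler's formula gives
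$$|E(\Gamma)|\le3n'+\#\{\text{empty digons}\}\le9n' .$$
Summing over the components proves the lemma. ∎

## 4 Splitting off in the dual

In Sections 4.1 and 4.2, $G$ is a strongly connected plane digraph with at least two vertices, no loops, and $\varphi$ directed faces.

### 4.1 From vertices to dual arcs

We construct a plane digraph $\hat G$ as follows.

- Replace each bimodal vertex $v$ by a *vertex arc* $(v^-,v^+)$. The arcs that entered $v$ now enter $v^-$, and those that left $v$ now leave $v^+$.
- At a saddle $v$, the arcs form $a(v)$ maximal blocks of consecutive entering arcs or consecutive leaving arcs. Move the ends of each block to a new vertex. Join this vertex to $v$ by one arc with the same direction as the block. These arcs are the *ports* of $v$.

The digraph $\hat G$ is strongly connected. Its faces, directed faces and cycles correspond to those of $G$. Deleting a vertex of $G$ destroys the same cycles as deleting its vertex arc or all its ports.

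For a set $B$ of ports, let $c(B)$ be the least number of vertex arcs whose deletion makes $\hat G-B$ acyclic, or $\infty$ if there is no such set. Then
$$\tau(G)=\min\bigl\{|Y|+c(\text{ports of }Y):Y\text{ a set of saddles}\bigr\}.\tag{1}$$

Let $H$ be the directed dual of $\hat G$, in which each arc crosses its primal arc from left to right. Cycles of either digraph correspond to minimal directed cuts of the other. So $H$ is acyclic, and its sources and sinks are the directed faces.

For $A\subseteq E(\hat G)$, let $\overleftarrow A$ consist of the reversed duals of the arcs in $A$. By the same correspondence,
$$\hat G-A\text{ is acyclic}\iff H+\overleftarrow A\text{ is strongly connected.}\tag{2}$$

The set $T$ of *terminals* consists of the directed faces and the faces incident with a port. Proposition 6 gives $\varphi\le|T|\le5\varphi$, and shows that there are at most $4\varphi$ ports. The reversed dual of a port has both ends in $T$.

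Let $H^+$ be obtained from $H$ by adding the reversed duals of all vertex arcs. The added arcs have cost one, and the arcs of $H$ have cost zero. For $s,t\in T$, let $d(s,t)$ be the distance from $s$ to $t$ in $H^+$. If it is finite, fix a shortest path $P(s,t)$.

### 4.2 Only distances between terminals matter

*Splitting off* arcs $(u,v)$ and $(v,w)$ means replacing them by the arc $(u,w)$, which may be a loop. We need the simplest case of Mader's directed splitting-off theorem [16], and include a proof.

**Lemma 10.** *Let $D$ be a strongly connected digraph with at least two vertices. Let $v$ be a vertex without loops whose in-degree equals its out-degree. Then the arcs at $v$ can be split off in pairs so that the resulting digraph on $V(D)\setminus\{v\}$ is strongly connected.*

*Proof.* Choose a pairing whose result $D'$ has as few strong components as possible. Suppose it has at least two. Then there are distinct strong components $U$ and $U'$ such that no arc of $D'$ enters $U$ and none leaves $U'$.

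In $D$ some arc enters $U$, and it must come from $v$. Hence $D'$ has a new arc $(u,w)$ inside $U$. Similarly it has a new arc $(u',w')$ inside $U'$. Change the pairing so that these two arcs become $(u,w')$ and $(u',w)$.

Even without $(u,w)$, every vertex of $U$ is reachable from $w$ and reaches $u$. The analogous statement holds for $U'$. So $U\cup U'$ is now strongly connected, and the other strong components remain strongly connected. This contradicts the choice of the pairing. ∎

**Lemma 11.** *For every set $B$ of ports,*
$$c(B)=\min\Bigl\{\sum_{(s,t)\in L}d(s,t):L\subseteq T\times T,\ (T,L\cup\overleftarrow B)\text{ strongly connected}\Bigr\}.\tag{3}$$
*If $L$ is feasible and has finite cost, then deleting the vertex arcs used by the paths $P(s,t)$, $(s,t)\in L$, makes $\hat G-B$ acyclic.*

*Proof.* Let $L$ be feasible with finite cost, and let $A$ be the set of vertex arcs whose reversed duals lie on its paths. Then $|A|$ is at most the cost of $L$. All terminals lie in one strong component of $H+\overleftarrow A+\overleftarrow B$. Every node of the acyclic digraph $H$ is reachable from a source and reaches a sink, and sources and sinks are terminals. So the whole digraph is strongly connected. By (2), this proves the last assertion and the inequality "$\le$".

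Conversely, let $A$ be a set of vertex arcs such that $D=H+\overleftarrow A+\overleftarrow B$ is strongly connected. We maintain for each arc of $D$ outside $\overleftarrow B$ a *label*, which is a walk in $H^+$ from its tail to its head. Initially each arc is its own label, so the labels have total cost $|A|$.

First balance each non-terminal $v$.

- If its in-degree exceeds its out-degree, add parallel arcs from $v$ to a sink that $v$ reaches in $H$.
- If its out-degree exceeds its in-degree, add parallel arcs to $v$ from a source that reaches $v$ in $H$.

Label the new arcs by paths in $H$. These labels cost nothing, and no other non-terminal changes its degrees.

Now remove the non-terminals one at a time. Delete the loops at the current node, apply Lemma 10, and concatenate the labels of paired arcs. The remaining non-terminals stay balanced. The total cost of the labels does not increase. The arcs of $\overleftarrow B$ are never touched, because both their ends are terminals.

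We end with a strongly connected digraph on $T$. Its arcs outside $\overleftarrow B$ give a feasible set $L$ of cost at most $|A|$. ∎

### 4.3 The compressed instance

Now let $G$ have several components, each as above, with $\varphi$ directed faces in total. Take the union of their terminal sets, and choose one terminal of each component as its root. Set $d=0$ between any two roots, and $d=\infty$ for all other pairs from different components.

A walk of finite cost can leave or enter a component only at its root. Hence (1) and (3) remain valid for $G$ as a whole. To decide whether $\tau(G)\le k$, we may replace every distance larger than $k$ by $k+1$. The *compressed instance* consists of these distances and, for each saddle, the reversed duals of its ports.

**Corollary 12.** *For a reduced instance $(G,k)$, one can in polynomial time either conclude that $\tau(G)>k$, or compute*

*(a) an equivalent compressed instance with $O(k^2)$ terminals, and*

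*(b) a set $W$ of $O(k^5)$ vertices that contains all saddles and, if $\tau(G)\le k$, contains a minimum feedback vertex set.*

*Proof.* Part (a) follows from Lemmas 9 and 11. For (b), take the saddles together with all vertices whose vertex arcs are used by a path $P(s,t)$ of cost at most $k$. There are $O(k^4)$ such paths, and each contributes at most $k$ vertices. ∎

## 5 Returning to a planar digraph

### 5.1 A formula with few crossings (Proof of Theorem 2)

Take the compressed instance and write $T=\{1,\dots,t\}$, where $t=O(k^2)$. It has at most $t$ saddles and at most $4t$ ports. Put $b=\lceil\log_2(t+2k+2)\rceil$.

We use Boolean variables $x_{ij}$ (the pair $(i,j)$ belongs to $L$), $y_v$ (the saddle $v$ is deleted) and $p_{ij}$ (the arc $(i,j)$ is present). We also use $b$-bit numbers $\alpha_i$ and $\beta_i$. The constraints are the following.

1. If $p_{ij}$ holds, then $x_{ij}$ holds, or $y_v$ holds for a saddle $v$ that has a port with reversed dual $(i,j)$.
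2. For each $i\ne1$ there is a $j$ with $p_{ij}$ and $\alpha_j<\alpha_i$.
3. For each $j\ne1$ there is an $i$ with $p_{ij}$ and $\beta_i<\beta_j$.
4. $\sum_{i,j}d(i,j)x_{ij}+\sum_vy_v\le k$.

Suitable numbers $\alpha_i,\beta_i$ exist exactly if the present arcs form a strongly connected digraph. By (1) and (3), the system is satisfiable if and only if $\tau(G)\le k$.

We encode the system as a 3-CNF formula laid out on a $t\times t$ array of unit squares. Square $(i,j)$ holds $x_{ij}$, $p_{ij}$, and copies of $\alpha_i,\beta_i,\alpha_j,\beta_j$. Equality constraints propagate the copies with index $i$ along row $i$ and those with index $j$ along column $j$. On the diagonal, the row copies and column copies are required to agree.

Constraint 2 is checked by a comparison in each square and a running disjunction along each row. Constraint 3 is checked in the same way along the columns. For constraint 4, place the variables $y_v$ in distinct squares and carry a partial sum along a path that snakes through the array. Each partial sum is required to be at most $k$.

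All this takes $O(b)$ variables and clauses per square, and each clause involves only its own square and its side neighbours. The same holds for constraint 1 when $(i,j)$ is not the reversed dual of a port. The remaining instances of constraint 1 have total length $O(t)$. We split them into $O(t)$ clauses of length at most three.

Apply the standard reduction to Vertex Cover. It uses an edge for each variable, a clique of at most three vertices for each clause, and an edge for each occurrence of a literal. Place the vertices in general position in their squares, and draw all edges straight.

Apart from $O(t)$ exceptional edges, every edge stays within one square or two adjacent squares, and each square meets $O(b)$ such edges. These edges form $O(t^2b^2)$ crossings. An exceptional edge passes through $O(t)$ squares, so it crosses $O(tb)$ edges, the other exceptional edges included. In total there are $O(t^2b^2)$ crossings.

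Garey, Johnson and Stockmeyer [6] give a planar gadget of constant size that replaces a crossing and raises the vertex cover number by exactly 13. Using it for every crossing yields an equivalent planar Vertex Cover instance of size $O(t^2b^2)$. Finally, replace each edge by two opposite arcs. The feedback vertex sets of this planar digraph are exactly the vertex covers. Its size is $O(k^4\log^2k)$. ∎

### 5.2 Keeping the parameter (Proof of Theorem 3)

The reduction rules do not increase $k$. Let $W$ be the set from Corollary 12(b), and put $m=|W|$. If $G-W$ has a cycle, we reject. Otherwise call the vertices outside $W$ *inner*. All inner vertices are bimodal. We first reduce their number and then make it useless to delete them.

**Reducing the number of inner vertices.** The counting argument here is known from reachability preservers [1, 8].

Split each vertex of $W$ into a source carrying its leaving arcs and a sink carrying its entering arcs. The result is acyclic. Take a minimal subgraph with the same reachability from these sources to these sinks. For each of its arcs $e$, choose a source–sink pair $\pi(e)$ all of whose paths use $e$.

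Fix an entering arc $e_z$ at every remaining inner vertex $z$. Map each other arc $e$ entering $z$ to the pair
$$\bigl(\pi(e_z),\ \text{source of }\pi(e)\bigr).$$
We show that this map is injective. Suppose distinct arcs $e$ and $e'$, entering $z$ and $z'$, have the same image, and let $u$ be their common source.

If $z=z'$, then $u$ reaches $z'$ through $e$. If $z\ne z'$, then $e_z$ and $e_{z'}$ lie on a common path, and by symmetry we may assume that $z$ comes first. Then $u$ reaches $z'$ through $z$ and $e_{z'}$. In both cases, acyclicity gives a path for $\pi(e')$ that avoids $e'$. This is a contradiction.

Therefore $\sum_z(\deg^-(z)-1)\le m^3$, where $z$ ranges over the inner vertices. The same bound holds for out-degrees.

Suppress all inner vertices with one entering and one leaving arc, and re-identify the two copies of each vertex of $W$. The resulting plane digraph has $O(m^3)$ arcs, and its inner vertices are still bimodal. So we can replace each inner vertex by a binary in-tree followed by a binary out-tree, preserving planarity. We obtain a plane digraph $G_1$ with $O(m^3)$ arcs whose inner vertices have degree at most three. For every $S\subseteq W$, the digraph $G-S$ is acyclic if and only if $G_1-S$ is.

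**Protecting the inner vertices.** Replace each inner vertex $z$ of $G_1$ by a grid with $(k+1)\deg^-(z)$ rows, directed to the right, and $(k+1)\deg^+(z)$ columns, directed downwards.

Replace each arc that has an inner end by $k+1$ parallel arcs. At an inner head they enter $k+1$ consecutive rows from the left. At an inner tail they leave $k+1$ consecutive columns at the bottom. Bimodality makes this possible in the plane. Call the result $G'$. It has size $O(m^3k^2)=O(k^{17})$.

Every cycle of $G'$ projects to a closed walk in $G_1$ through the same vertices of $W$. So a feedback vertex set of $G$ contained in $W$ is also one of $G'$. Hence $\tau(G)\le k$ implies $\tau(G')\le k$.

Conversely, let $S'$ be a feedback vertex set of $G'$ with $|S'|\le k$. Each of the $k+1$ copies of an arc, together with its row and column where present, forms a *lane*. The lanes of one arc are disjoint outside $W$, so one of them avoids $S'\setminus W$. In each grid, every row meets every column. A cycle of $G_1-(S'\cap W)$ would therefore lift along intact lanes to a closed walk in $G'-S'$. So $S'\cap W$ is a feedback vertex set of $G_1$, and hence of $G$.

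Thus $(G',k)$ is equivalent to $(G,k)$. ∎

## 6 Applications and related work

### 6.1 Related work on kernels

DFVS is fixed-parameter tractable by a theorem of Chen et al. [4]. Polynomial kernels are known for larger, undirected parameters, such as the feedback vertex number of the underlying graph [2]. For undirected planar graphs, Feedback Vertex Set has a linear kernel [3], and Odd Cycle Transversal has a deterministic polynomial kernel [10].

Lokshtanov, Saurabh and Xue [14] gave single-exponential algorithms for planar DFVS. They combine an Euler-type identity with the reduction of bimodal vertices to arcs, and Proposition 6 and Section 4.1 use these same ingredients.

As we recall it, the kernel of Sheng and Xiao [18] also bounds the number of directed faces, passes to the dual, and returns through a 3-CNF formula. That outline is theirs. They compress the dual by identifying nodes with equal distance records. Lemma 11 instead removes all non-terminal nodes.

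The dual problem is a form of Strong Connectivity Augmentation, whose parameterized complexity was studied by Klinkby, Misra and Saurabh [11]. We also recall a recent polynomial kernel for that problem by Koana and Kumabe [12], which we could not consult. We do not claim the idea of reducing such problems to their sources and sinks.

### 6.2 Vertex weights (Proof of Theorem 4(a))

Rules 1 and 2 remain valid if we also subtract the weight of a forced vertex from $\Omega$. We replace Rule 3 by the following rule.

3′. Let $K$ be thin for $\{x,y\}$. Suppose that for each direction in which $K$ carries a path between $x$ and $y$, at least $k+1$ other thin components carry such a path. Then delete $K$.

This is correct because, after deleting any $k$ vertices, each passage through $K$ can be rerouted through an intact component. Once the rule no longer applies, each pair has at most $2k+2$ thin components.

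The proof of Lemma 9 shows that every empty digon contains an arc or a thin component for its two corners. At most $3n'$ pairs are adjacent in $\Gamma$. Hence $\varphi=O(k^3)$.

Give each cost-one arc of $H^+$ the weight of its vertex, and all other arcs weight zero. For terminals $s,t$ and $0\le j\le k$, compute the least weight $d_j(s,t)$ of an $s$-$t$-walk with at most $j$ cost-one arcs. Splitting off in Lemma 11 increases neither the total cost nor the total weight of the labels. So the instance is equivalent to choosing saddles and triples $(s,t,j)$ that make $T$ strongly connected, with total count at most $k$ and total weight at most $\Omega$.

This problem involves $r=\mathrm{poly}(k)$ numbers, including $\Omega$. Frank and Tardos [5] showed that a vector $w\in\mathbb Q^r$ can be replaced in polynomial time by an integer vector of bit length $\mathrm{poly}(r)$ that preserves the sign of $w\cdot z$ for all $z\in\{-1,0,1\}^r$. We thus obtain an instance of size $\mathrm{poly}(k)$ of a problem in NP. Planar DFVS with unit weights is NP-hard, by [6] and the last step of Section 5.1. A polynomial reduction to it completes the kernel. ∎

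### 6.3 Cycle packing (Proof of Theorem 4(b))

If a vertex has a loop, take the loop, delete the vertex and decrease $k$. Delete all arcs that lie on no cycle and all isolated vertices. Corollary 8 either finds $k$ disjoint directed faces, in which case we accept, or finds fewer than $5k$ vertices that meet all directed faces. In the second case $\varphi\le5k\Delta$.

A *choice* $\sigma$ selects one entering port and one leaving port at each saddle. Let $B_\sigma$ be the set of all other ports. Give capacity zero to $B_\sigma$, capacity one to the selected entering ports and to all vertex arcs, and infinite capacity to the remaining arcs. The vertex-disjoint cycle packings of $G$ correspond to the families of cycles in $\hat G$ that respect these capacities for some $\sigma$.

By the Lucchesi–Younger theorem [15], the largest such family in a planar digraph has size equal to the minimum capacity of an arc set that meets all cycles. Hence the maximum number of vertex-disjoint cycles in $G$ is
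$$\max_\sigma\ \min_Y\ \bigl(|Y|+c(B_\sigma\cup\{\text{selected entering ports of }Y\})\bigr),$$
where $Y$ ranges over sets of saddles. By Lemma 11, the compressed instance, with the direction of each port recorded, determines whether this number is at least $k$. It has $O(k\Delta)$ terminals and can be written with $O(k^2\Delta^2\log(k\Delta))$ bits. ∎

## 7 Conclusion

The Efficient Cycle Lemma reduces planar DFVS to instances with quadratically many directed faces. Splitting off then reduces these to a matrix of distances. This gives a nearly quartic kernel, a strict polynomial kernel, and extensions to vertex weights and to cycle packing.

We do not know whether the exponent 4 is optimal, or whether Theorem 4(b) holds without a degree bound. Our argument does not extend to surfaces of positive genus, because the equivalence (2) fails there. It leaves the kernelization of DFVS in general digraphs open.

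## References

[1] A. Abboud and G. Bodwin. Reachability preservers: new extremal bounds and approximation algorithms. SODA 2018.

[2] B. Bergougnoux, E. Eiben, R. Ganian, S. Ordyniak and M. S. Ramanujan. Towards a polynomial kernel for directed feedback vertex set. *Algorithmica* 83, 2021.

[3] H. L. Bodlaender and E. Penninkx. A linear kernel for planar feedback vertex set. IWPEC 2008.

[4] J. Chen, Y. Liu, S. Lu, B. O'Sullivan and I. Razgon. A fixed-parameter algorithm for the directed feedback vertex set problem. *J. ACM* 55, 2008.

[5] A. Frank and É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7, 1987.

[6] M. R. Garey, D. S. Johnson and L. Stockmeyer. Some simplified NP-complete graph problems. *Theoret. Comput. Sci.* 1, 1976.

[7] M. X. Goemans and D. P. Williamson. Primal-dual approximation algorithms for feedback problems in planar graphs. *Combinatorica* 18, 1998.

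[8] G. Goranci, M. Henzinger and P. Peng. Improved guarantees for vertex sparsification in planar graphs. *SIAM J. Discrete Math.* 34, 2020.

[9] S. Guattery and G. L. Miller. A contraction procedure for planar directed graphs. SPAA 1992.

[10] B. M. P. Jansen, M. Pilipczuk and E. J. van Leeuwen. A deterministic polynomial kernel for odd cycle transversal and vertex multiway cut in planar graphs. STACS 2019.

[11] K. V. Klinkby, P. Misra and S. Saurabh. Strong connectivity augmentation is FPT. SODA 2021.

[12] T. Koana and S. Kumabe. Preprint on single-exponential algorithms and a polynomial kernel for strong connectivity augmentation, 2026. Cited from memory.

[13] D. Lokshtanov, M. S. Ramanujan, S. Saurabh, R. Sharma and M. Zehavi. Wannabe bounded treewidth graphs admit a polynomial kernel for DFVS. WADS 2019.

[14] D. Lokshtanov, S. Saurabh and J. Xue. Single-exponential algorithms for directed feedback vertex set on planar digraphs. arXiv:2609.32728, 2026.

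[15] C. L. Lucchesi and D. H. Younger. A minimax theorem for directed graphs. *J. London Math. Soc.* 17, 1978.

[16] W. Mader. Konstruktion aller $n$-fach kantenzusammenhängenden Digraphen. *European J. Combin.* 3, 1982.

[17] N. Schlomberg, H. Thiele and J. Vygen. Packing cycles in planar and bounded-genus graphs. SODA 2023, 2069–2086.

[18] Z. Sheng and M. Xiao. A polynomial kernel for planar directed feedback vertex set. Preprint, 2026. Cited from memory.
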